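\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\def\<{\langle}
\def\>{\rangle}
\def\d{{\rm d}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\D{\mathcal{D}}
\def\eps{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Energy condensation and the dual cascade in 2D turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a two-dimensional flow in a rectangle, stirred weakly at small scales by a Gaussian force and dissipated by a hyperviscosity of high order or by a spectral viscosity, condenses on the gravest Fourier mode. We deduce that its invariant measures carry a constant flux of energy to large scales and a constant flux of enstrophy to small scales, and obey the $3/2$ and $1/8$ laws for third order moments. The last section discusses what remains open.
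\end{abstract}

\section{Introduction}

Let $D=(0,\ell_1)\times(0,\ell_2)$ and $H=L^2(D,\d x/|D|)$, with norm $\|\cdot\|$. The functions
  $$e_k(x)=2\sin(k_1x_1)\sin(k_2x_2),\qquad k=(\pi i/\ell_1,\pi j/\ell_2),\quad i,j\geq 1,$$
form an orthonormal basis of $H$. We write $\omega_k=\<\omega,e_k\>$, and $g=(\pi/\ell_1,\pi/\ell_2)$ for the gravest wave vector. Let $P_s$ be the projection onto $H_s={\rm span}\{e_k:|k|\leq s\}$, and $Q_s=I-P_s$. A vorticity $\omega\in H$ has stream function $\psi=(-\Delta)^{-1}\omega$ and velocity $u=(\partial_2\psi,-\partial_1\psi)$, which slips along the walls. Equivalently, $\omega$ is a vorticity on the torus of sides $2\ell_1,2\ell_2$ which is odd in each variable. Its energy and enstrophy are $E=\frac12\|u\|^2$ and $Z=\frac12\|\omega\|^2$.

We study, for small $\alpha>0$, the equation
  \begin{equation}\label{eq}
  \d\omega+u\cdot\nabla\omega\,\d t=-\D\omega\,\d t-\alpha\gamma\,\omega\,\d t+\sqrt\alpha\,\d W,
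  \qquad W=\sum_{|k|\leq K}\sigma_kW_k\,e_k .
  \end{equation}
Here $\gamma\geq0$ is a friction coefficient, the $W_k$ are independent Brownian motions, and $K$ is a fixed number different from every $|k|$. The dissipation $\D e_k=d_ke_k$ is of one of the two kinds commonly used to simulate the inverse cascade:
\begin{itemize}
\item[(H)] \emph{hyperviscosity}: $\D=\alpha(-\Delta/K^2)^p$ and $\alpha=R^{-2p}$, with $R$ fixed and $p\to\infty$;
\item[(S)] \emph{spectral viscosity} \cite{Tadmor}: $\D=-\nu\Delta Q_K$, with $\nu>0$ fixed and $\alpha\to0$.
\end{itemize}
In case (H) the damping rate is $\alpha$ at wave number $K$ and $1$ at wave number $RK$. In both cases we denote the limit by $\alpha\to0$.

The noise injects energy and enstrophy at the mean rates $\alpha\eps$ and $\alpha\eta$, where
  $$\eps=\frac12\sum_k\frac{\sigma_k^2}{|k|^2}>0,\qquad \eta=\frac12\sum_k\sigma_k^2 .$$
Set $k_*=\sqrt{\eta/\eps}$. We assume that the forced modes contain a band of this width:
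  \begin{equation}\label{band}
  \mbox{there is } k_0\in[0,K-k_*] \mbox{ such that } \sigma_k\neq0 \mbox{ whenever } k_0\leq|k|\leq k_0+k_* .
  \end{equation}
This holds if all modes of $H_K$ are forced, with any amplitudes. It also holds for large $k_f$ if $\sigma_k$ is constant on $k_f\leq|k|\leq3k_f$ and zero elsewhere, since then $k_*^2\sim4k_f^2/\log3$. In this second example nothing acts directly on the large scales. Our main theorem says that the nonlinearity nevertheless gathers the whole flow into one vortex of the size of the box.

\begin{theorem}\label{main}
Assume \eqref{band}. In case {\rm (H)} assume also $R\geq R_0$, where $R_0$ depends only on $D$ and $K$. Let the initial conditions be independent of $W$, with $\sup_\alpha\E\|\omega(0)\|^4<\infty$. Then, for all $0<t_0<T$,
  $$\lim_{\alpha\to0}\ \E\sup_{t_0\leq\alpha t\leq T}\big\|\omega(t)-\omega_g(t)\,e_g\big\|^2=0 .$$
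\end{theorem}

The condensate is not small: it receives all the injected energy, up to a fraction $k_*^2/K^2$ (Proposition \ref{prop-energy}).

For $\gamma>0$, equation \eqref{eq} has invariant probability measures. Given one of them, the mean nonlinear energy transfer to the mode $k$, and the fluxes of energy and enstrophy through the wave number $s$ towards small scales, are
  $$\mathcal T_k=-\frac{\E[\<u\cdot\nabla\omega,e_k\>\,\omega_k]}{|k|^2},\qquad
  \Pi^E(s)=-\sum_{|k|\leq s}\mathcal T_k,\qquad \Pi^Z(s)=-\sum_{|k|\leq s}|k|^2\mathcal T_k .$$
Let $S_3(r)$ be the expectation of $\big((u(x+rn)-u(x))\cdot n\big)^3$, averaged over $x$ in the torus and over unit vectors $n$.

\begin{theorem}\label{cascade}
In the setting of Theorem \ref{main}, let $\gamma>0$. Suppose that all forced modes lie in $k_f\leq|k|\leq3k_f$, where $|g|<k_f\leq K/3$. Then, for any choice of invariant measures,
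  \begin{align}
  \limsup_{\alpha\to0}\Big|\frac{\Pi^E(s)}{\alpha\eps}+1\Big|&\leq\frac{9k_f^2}{K^2}\qquad\mbox{for } |g|\leq s<k_f,\label{fluxE}\\
  \limsup_{\alpha\to0}\Big|\frac{\Pi^Z(s)}{\alpha\eta}-1\Big|&\leq\frac{|g|^2}{k_f^2}\qquad\mbox{for } 3k_f\leq s\leq K.\label{fluxZ}
  \end{align}
Moreover, there is an absolute constant $C$ such that, for every $r>0$,
  \begin{align}
  \limsup_{\alpha\to0}\Big|\frac{S_3(r)}{\frac32\alpha\eps r}-1\Big|&\leq C\Big(|g|^2r^2+\frac1{k_f^2r^2}+\frac{k_f^2}{K^2}\Big),\label{law32}\\
  \limsup_{\alpha\to0}\Big|\frac{S_3(r)}{\frac18\alpha\eta r^3}-1\Big|&\leq C\Big(k_f^2r^2+\frac1{K^2r^2}+\frac{|g|^2}{k_f^2}\Big).\label{law18}
  \end{align}
\end{theorem}

By taking $|g|\ll k_f\ll K$ and then $\alpha$ small, both ranges can be made as wide, and all errors as small, as one likes.

The two opposite fluxes and the condensation on the gravest mode were predicted by Kraichnan \cite{Kraichnan}. The condensate has been observed in experiments in a box \cite{Sommeria} and in simulations \cite{SY}, and the third order laws were derived in \cite{Bernard,Lindborg}. The scaling in \eqref{eq} is that of Kuksin \cite{Kuksin} and of the kinetic theory in \cite{BNT}. Bedrossian, Coti Zelati, Punshon-Smith and Weber \cite{BCPW} proved the flux laws for the stochastic Navier--Stokes equations under the hypothesis that viscosity removes the enstrophy while friction removes the energy. That hypothesis is delicate: for fixed friction and a steady force, the viscous enstrophy dissipation vanishes with the viscosity \cite{CR}. Sznitman and Widmayer \cite{SW} obtained condensation bounds for a Galerkin model with an additional random stirring. To our knowledge, the theorems above are the first unconditional proof of condensation and of both fluxes for a randomly forced flow whose modes interact only through the Euler nonlinearity.

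Our starting point is the work of Flandoli and Luo \cite{FL} on point vortices and white noise conditioned on the energy. They look for invariant measures in which the vorticity organizes spontaneously and which show features of the inverse cascade, and they observe that their ensembles do not describe it. Equilibrium ensembles do give Gaussian fluctuations \cite{GR,Grotto} and, at high energy, condensation \cite{BV,KAB}. But a measure which is symmetric under $\omega\mapsto-\omega$ has no mean flux. We therefore keep forcing and dissipation in the equation and study its invariant measures as the forcing becomes weak. We do not obtain the $k^{-5/3}$ spectrum, and we do not treat ordinary viscosity; see Section 6.

The proof has three steps. Since little enstrophy is available to be dissipated, the flow stays close to an Euler solution with finitely many modes, and such a solution is an eigenfunction of the Laplacian. This rigidity is due to Elgindi, Hu and \v Sver\'ak \cite{EHS}. Next, the eigenfunctions above the first one, up to wave number $k_*$, are linearly unstable. The mechanism is the dissipation induced instability of Kelvin, Tait and Chetaev (see \cite{MO}). Our dissipation is negligible on all of $H_K$, however, and the key point is a classification of the finite mode solutions of the \emph{linearized} Euler equation. Finally, the noise excites the instability, so that staying near such an eigenfunction would dissipate more enstrophy than is injected. Noise was used in a related way in \cite{BL}, to drive solutions away from unstable undamped equilibria.

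Section 2 contains the deterministic preparations, and Theorem \ref{main} is proved in Section 3. We compute the energy of the condensate in Section 4 and prove Theorem \ref{cascade} in Section 5.

\section{Preliminary results on flows with finitely many modes}

In this section we first identify the Euler solutions with finitely many modes. We then do the same for the equation linearized at an eigenfunction, and finally we construct unstable modes.

We write $\{\psi,\chi\}=\partial_2\psi\,\partial_1\chi-\partial_1\psi\,\partial_2\chi$ and $B(v,w)=\{(-\Delta)^{-1}v,w\}$, so that $u\cdot\nabla\omega=B(\omega,\omega)$. Integration by parts and the embedding $H^1\subset L^4$ give
  \begin{equation}\label{trilinear}
  |\<B(v,w),\phi\>|\leq C\|v\|\,\|w\|\,\|\Delta\phi\| .
  \end{equation}
Linear problems are considered over $\mathbb C$.

\subsection{Euler solutions with finitely many modes}

Let $\mathcal P$ be the space of finite linear combinations of the $e_k$. It is closed under the bracket and under odd powers. A nonzero $\chi\in\mathcal P$ is a finite sum of rows $f(x_1)\sin(hx_2)$, with $f$ an odd trigonometric polynomial. We call the largest $h$ the \emph{height} of $\chi$, and its coefficient $f_\chi$ the \emph{top row}. The zero function has height $0$. If $\psi$ and $\chi$ have heights $n,h>0$, then $\{\psi,\chi\}$ has height at most $n+h$, and its coefficient of $\sin((n+h)x_2)$ is
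  \begin{equation}\label{row}
  \tfrac12\big(nf_\psi f_\chi'-hf_\psi'f_\chi\big).
  \end{equation}

\begin{lemma}\label{lem-row}
Suppose that $f_\psi$ is a multiple of $\sin(mx_1)$ and that \eqref{row} vanishes. Then $s=h/n$ is an odd integer, and $\chi-c\psi^s$ has height less than $h$ for some constant $c$.
\end{lemma}

\begin{proof}
For small $x_1>0$ the differential equation gives $f_\chi=c'\sin^s(mx_1)$. Thus $s$ is the order of vanishing of the odd analytic function $f_\chi$ at $0$, which is an odd integer, and the identity holds everywhere. Finally, $\psi^s$ has height $h$ and its top row is a nonzero multiple of $\sin^s(mx_1)$.
\end{proof}

Let $\mathcal S_\kappa={\rm span}\{e_k:|k|=\kappa\}$ and $\mathcal E=\bigcup_{\kappa\leq K}\mathcal S_\kappa$. Note that $B(\omega,\omega)=0$ on $\mathcal E$. The next result is a special case of the classification in \cite{EHS}; we include a short proof.

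\begin{proposition}\label{prop-finite}
If $\partial_t\omega+B(\omega,\omega)=0$ and $\omega(t)\in H_K$ for $0\leq t\leq1$, then $\omega(0)\in\mathcal E$.
\end{proposition}

\begin{proof}
We may assume $\omega\neq0$. Its coefficients are analytic in $t$, so its height takes its largest value $n$ at all but finitely many times. Fix a time at which it does. Then $\{\psi,\omega\}=-\partial_t\omega$ has height at most $n$. By \eqref{row}, $f_\omega=\kappa^2f_\psi$ for some constant $\kappa^2$. As $f_\omega=-f_\psi''+n^2f_\psi$, the row $f_\psi$ is a multiple of some $\sin(mx_1)$. The function $\chi=\omega-\kappa^2\psi$ has height $h<n$, and $\{\psi,\chi\}=\{\psi,\omega\}$. If $\chi\neq0$, Lemma \ref{lem-row} would make $h/n$ an integer. Hence $\omega(t)\in\mathcal E$ for a dense set of times, and $\mathcal E$ is closed.
\end{proof}

We need a quantitative form. For real $x\in H_K$, let $y(t;x)\in H_K$ solve $\dot y+P_KB(y,y)=0$ with $y(0)=x$, and put
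  $$\Phi(x)=\int_0^1\Big\|\int_0^tQ_KB(y,y)\,\d s\Big\|^2\d t .$$

\begin{corollary}\label{cor-loj}
There is $N=N(D,K)\geq2$ such that $\dist(x,\mathcal E)^N\leq C_\rho\,\Phi(x)$ for all $\rho\geq1$ and $\|x\|\leq\rho$.
\end{corollary}

\begin{proof}
The function $\Phi$ is real analytic, and its zero set is $\mathcal E$ by Proposition \ref{prop-finite}. The inequality of {\L}ojasiewicz \cite{Loj} states that, on a compact set, the modulus of a real analytic function dominates a multiple of a power of the distance to its zero set. This gives the claim for $\rho=1$. Since $y(t;x/\rho)=\rho^{-1}y(t/\rho;x)$, we have $\Phi(x/\rho)\leq\Phi(x)$, so the same exponent works for every $\rho$.
\end{proof}

\subsection{The linearized equation}

Let $\bar\omega=\kappa^2\psi$ be a nonzero real element of $\mathcal S_\kappa$, and set
  $$J\chi=\{\psi,\chi\},\qquad A=I-\kappa^2(-\Delta)^{-1}.$$
Then $B(\bar\omega,w)+B(w,\bar\omega)=JAw$. The operator $J$ is skew symmetric, and $\<Je_k,e_l\>=0$ if $|k|$ and $|l|$ differ by more than $\kappa$. The operator $A$ is diagonal and bounded, and its entry $1-\kappa^2/|k|^2$ has the sign of $|k|-\kappa$. Let $\mathcal Z$ be the span of the odd powers of $\psi$. Clearly $J=0$ on $\mathcal Z$.

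\begin{proposition}\label{prop-linear}
Let $\chi\in\mathcal P$. If all the functions $(AJ)^r\chi$, $r\geq0$, lie in one space $H_s$, then $\chi\in\mathcal Z$.
\end{proposition}

\begin{proof}
Exchanging the coordinates if necessary, assume that the largest component of the wave vectors of $\psi$ is a second component $n$. Since $\psi\in\mathcal S_\kappa$, its top row is a multiple of a single $\sin(mx_1)$, with $m^2+n^2=\kappa^2$ and $m\leq n$.

Call $(j,h)$ the \emph{leading vector} of a function of height $h$ whose top row has largest frequency $j$. A term $\sin(lx_1)$ of $f_\chi$ contributes to \eqref{row} a fixed nonzero multiple of
  \begin{equation}\label{term}
  (nl-hm)\sin((l+m)x_1)-(nl+hm)\sin((l-m)x_1).
  \end{equation}
Hence, if the leading vector of $\chi$ is not parallel to $(m,n)$, that of $J\chi$ is obtained by adding $(m,n)$ to it.

Suppose $\chi\notin\mathcal Z$. By Lemma \ref{lem-row} we can subtract an element of $\mathcal Z$, which leaves $J\chi$ unchanged, so that \eqref{row} does not vanish. Let $(j,h)$ and $(j',h+n)$ be the leading vectors of $\chi$ and $J\chi$. We claim that the latter is longer than $\kappa$ and not parallel to $(m,n)$. If $nj\neq hm$, this is clear, since $j'=j+m$. If $nj=hm$, then \eqref{term} shows that $j'<j+m$, so $nj'<m(h+n)$. Moreover $j'=|l\pm m|$ for some $0<l\leq j$, and $jm=hm^2/n\leq hn$. Therefore
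  $$j'^2+(h+n)^2\geq\kappa^2-2jm+2hn+h^2>\kappa^2,$$
and the claim is proved.

The operator $A$ preserves leading vectors that are longer than $\kappa$. By induction, $(AJ)^{r+1}\chi$ has leading vector $(j',h+n)+r(m,n)$ for all $r\geq0$. This contradicts the hypothesis.
\end{proof}

We shall use the proposition through an observability inequality of Kalman type.

\begin{corollary}\label{cor-obs}
Fix $s$ and a compact set $\mathcal C\subset\mathcal S_\kappa\setminus\{0\}$. There is $C$ such that, for all $\bar\omega\in\mathcal C$ and $\chi\in C^1([0,1];H_s)$,
  $$\|J\chi\|_{L^2(0,1;H)}\leq C\|\dot\chi+AJ\chi\|_{L^2(0,1;H)} .$$
\end{corollary}

\begin{proof}
Put $G=\dot\chi+AJ\chi$, and let $\chi_0$ solve $\dot\chi_0+P_sAJ\chi_0=0$ with $\chi_0(0)=\chi(0)$. Then $\sup\|\chi-\chi_0\|\leq C\|G\|_{L^2}$. Since $Q_sAJ\chi=Q_sG$, also $\|Q_sAJ\chi_0\|_{L^2}\leq C\|G\|_{L^2}$.

Consider the linear map $\chi(0)\mapsto Q_sAJ\chi_0\in L^2(0,1;H)$. On its kernel, $\chi_0$ solves $\dot\chi_0=-AJ\chi_0$ in $H_s$. By Proposition \ref{prop-linear} the kernel is therefore $\mathcal Z\cap H_s$. An odd polynomial of degree $r$ in $\psi$ has largest wave number exactly $r\kappa$, so the dimension of the kernel does not depend on $\bar\omega$. The map depends continuously on $\bar\omega$, and thus its smallest nonzero singular value is bounded below on $\mathcal C$. We obtain $\dist(\chi(0),\mathcal Z\cap H_s)\leq C\|G\|_{L^2}$. Elements of $\mathcal Z\cap H_s$ give constant solutions annihilated by $J$, so $\sup\|J\chi_0\|\leq C\|G\|_{L^2}$.
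\end{proof}

The next lemma singles out the first eigenfunction.

\begin{lemma}\label{lem-parity}
If $\kappa>|g|$, there is $k$ with $|k|<\kappa$ such that $e_k$ is orthogonal to $\mathcal Z$.
\end{lemma}

\begin{proof}
Label the modes by their indices $(i,j)$. If $\psi$ consists of a single mode $(i,j)\neq(1,1)$, its odd powers contain only modes whose indices are multiples of $i$ and $j$ respectively, and we take $k=g$.

Otherwise two modes have the same wave number, so $\ell_1^2/\ell_2^2=q_2/q_1$ with coprime integers $q_1,q_2$. Then $|k|^2$ is proportional to $q_1i^2+q_2j^2$. Let $\Sigma$ be the symmetry of $D$ which replaces $x_a$ by $\ell_a-x_a$ for those $a\in\{1,2\}$ with $q_a$ odd. We have
  $$e_k\circ\Sigma=(-1)^{q_1(i-1)+q_2(j-1)}e_k,$$
and the sign depends only on $|k|$. So $\psi$ is even or odd under $\Sigma$, and all of $\mathcal Z$ has the same parity. If it is odd, we take $k=g$. Suppose it is even. Since $\psi$ contains a mode with $i\geq2$ and a mode with $j\geq2$, both $(2,1)$ and $(1,2)$ have wave number at most $\kappa$. One of these two is odd. Its wave number therefore differs from $\kappa$, and it is the required mode.
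\end{proof}

\subsection{Instability of the higher eigenfunctions}

We first collect the properties of $\D$ that will be used. With $N$ from Corollary \ref{cor-loj}, set
  $$\delta^2=\frac{\alpha}{\min_{|k|>K}d_k},\qquad b=\delta^{-1/(10N)} .$$
Then $\delta\to0$ and $b\to\infty$. Let $K'=K$ in case (S) and $K'=(R-1)K$ in case (H), and let $K''=K'+K$. The rate $d_k$ is a nondecreasing function of $|k|$, and for small $\alpha$,
  \begin{equation}\label{rates}
  \begin{gathered}
  d_k=o(\alpha)\ \mbox{ if } |k|\leq K,\qquad d_k\leq C\ \mbox{ if } |k|\leq K'',\qquad d_k\geq1/b\ \mbox{ if } |k|>K',\\
  |k|^2\leq C(1+d_k),\qquad \sqrt\alpha\leq C\delta\leq Cb^{-20}.
  \end{gathered}
  \end{equation}
This is immediate in case (S). In case (H) we have $d_k=(|k|/RK)^{2p}$ and $\delta=(K/K_+)^p$, where $K_+\leq2K$ is the first wave number above $K$. So it suffices to choose $R_0\geq2$ with $(1-1/R_0)^{20N}\geq K/K_+$. From now on, constants are independent of $\alpha$.

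Let $L=-JA-\D$, with adjoint $L^*=AJ-\D$.

\begin{proposition}\label{prop-unstable}
Let $|g|<\kappa\leq k_*$ and let $\mathcal C\subset\mathcal S_\kappa\setminus\{0\}$ be compact. For all small $\alpha$ and all $\bar\omega\in\mathcal C$, there are $\lambda\in\mathbb C$ and a unit vector $\phi$ with $L^*\phi=\bar\lambda\phi$ and
  $$|\lambda|+\|\Delta\phi\|\leq C,\qquad \re\lambda\geq c/b,\qquad \sum_k\sigma_k^2|\phi_k|^2\geq c\,b^{-6}.$$
\end{proposition}

\begin{proof}
Each operator below is the sum of $\pm J-\D$ and a uniformly bounded operator. It thus has compact resolvent and generates an analytic semigroup. For a unit eigenvector $w$ whose eigenvalue has nonnegative real part, the skew symmetry of $J$ bounds $\<\D w,w\>$. By \eqref{rates} this bounds in turn $\|\nabla w\|$, the eigenvalue, $\|\D w\|$ and $\|\Delta w\|$. This will give the first estimate.

\emph{Step 1: the growth rate.} Write $d_\kappa$ for the value of $d_k$ at $|k|=\kappa$, and $\Pi$ for the projection onto $\mathcal S_\kappa^\perp$. For $0<\beta<1$, consider the operator $M=\Pi(L+d_\kappa)-\beta A$ on $\mathcal S_\kappa^\perp$. We have $\re\<Mw,Aw\>=-q(w)$, where
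  $$q(w)=\<(\D-d_\kappa)w,Aw\>+\beta\|Aw\|^2\geq c\sum_k\big(|d_k-d_\kappa|+\beta\big)|w_k|^2 .$$
So $M$ has no imaginary eigenvalue, and $\<Aw,w\>$ decreases strictly along the solutions of $\dot w=Mw$. This form is therefore negative definite on the unstable subspace $X$ of $M$ and positive definite on the stable one. It follows that $\dim X$ equals the number $n_-$ of modes with $|k|<\kappa$. Let $\mu$ be the largest real part of an eigenvalue of $M$. Computing the trace of $M|_X$ in the inner product $-\<A\cdot,\cdot\>$, we find
  \begin{equation}\label{trace}
  q(w)\leq n_-\mu\,|\<Aw,w\>|\leq C\mu\|w\|^2,\qquad w\in X .
  \end{equation}

We claim that $\mu\geq c/b$ for all small $\alpha$ and $\beta$. Otherwise $b\mu\to0$ along a sequence with $\alpha,\beta\to0$ and $\bar\omega$ convergent in $\mathcal C$. By \eqref{trace} and \eqref{rates},
  $$\|Q_{K'}w\|+\|P_{K''}(\D-d_\kappa)w\|=o(\|w\|)\qquad\mbox{uniformly for } w\in X .$$
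Along a subsequence, $X$ thus converges to a subspace $X_0\subset H_{K'}\cap\mathcal S_\kappa^\perp$ of dimension $n_-$, on which $\<Aw,w\>\leq0$. In particular, $X_0$ projects bijectively onto the span of the modes with $|k|<\kappa$.

If $w\in X$ tends to $w_0$, then $P_{K''}Mw\to-\Pi JAw_0$, where $J$ now belongs to the limit of $\bar\omega$. Since $Mw\in X$, the vectors $Mw$ have the same limit, and it lies in $X_0$. As $A$ vanishes on $\mathcal S_\kappa$, the operator $AJ$ maps $AX_0$ into itself. Proposition \ref{prop-linear} gives $AX_0\subset\mathcal Z$. Then $X_0$ is orthogonal to the mode of Lemma \ref{lem-parity}, which contradicts the bijectivity. The claim follows.

Now let $\beta\to0$. By the bounds at the start of the proof, $\Pi(L+d_\kappa)$ has an eigenvalue with real part at least $c/b$. It is also an eigenvalue of $L+d_\kappa$, because this operator vanishes on $\mathcal S_\kappa$. Since $d_\kappa=o(1/b)$, we obtain an eigenvalue $\lambda$ of $L$ as required, and with it $\phi$.

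\emph{Step 2: the forced modes.} Let $\theta$ be the norm of the part of $\phi$ in the band \eqref{band}, and let $\varphi=Q_{k_0+k_*}\phi$. On the modes of $\varphi$ we have $I\leq A^{-1}\leq CI$. We take the real part of the inner product of $\bar\lambda\phi=AJ\phi-\D\phi$ with $A^{-1}\varphi$. The band has width $k_*\geq\kappa$, so the modes below it do not contribute to $\<J\phi,\varphi\>$. Hence $\<\D\varphi,\varphi\>\leq C\theta$. By \eqref{rates},
  $$\<\D\phi,\phi\>\leq C(\theta+\alpha),\qquad \|Q_{K'}\phi\|+\|P_{K''}\D\phi\|\leq C\sqrt{b(\theta+\alpha)} .$$
The function $\chi=P_{K'}\phi$ satisfies
  $$(AJ-\bar\lambda)\chi=P_{K''}\D\phi-P_{K''}(AJ-\bar\lambda)Q_{K'}\phi,$$
and the right hand side is $O(\sqrt{b(\theta+\alpha)})$. Corollary \ref{cor-obs}, applied to ${\rm e}^{-\bar\lambda t}\chi$, gives the same bound for $J\chi$. It then holds for $\lambda\chi$, and so for $\lambda\phi$. Thus $c/b\leq|\lambda|\leq C\sqrt{b(\theta+\alpha)}$. Since $\alpha=o(b^{-3})$, we get $\theta\geq cb^{-3}$, and \eqref{band} gives the last estimate.
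\end{proof}

\section{Proof of the main result}

In this section we observe the solution at a random time. We show that it is close to $\mathcal E$, and then exclude all eigenspaces but the first.

Equation \eqref{eq} has a unique solution with continuous paths in $H$ and with $|\omega|_\D^2:=\<\D\omega,\omega\>$ locally integrable in time; see for instance \cite{CM}. It\^o's formula gives
  \begin{equation}\label{enstrophy}
  \d Z=\big(\alpha\eta-2\alpha\gamma Z-|\omega|_\D^2\big)\d t+\sqrt\alpha\,\<\omega,\d W\>,\qquad
  \frac{\d}{\d t}\E Z^2\leq\alpha\big(6\eta\,\E Z-4\gamma\,\E Z^2\big).
  \end{equation}

Let $\tau$ be uniform on $[0,T/\alpha]$ and independent of everything else, and put $v(t)=\omega(\tau+t)$. Then $v$ solves \eqref{eq} with a noise independent of $v(0)$, which we again call $W$. By \eqref{enstrophy},
  \begin{equation}\label{apriori}
  \E\|v(t)\|^4\leq C,\qquad \E|v(t)|_\D^2\leq C\alpha,\qquad \E\|Q_Kv(t)\|^2\leq C\delta^2,\qquad 0\leq t\leq1/\alpha .
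  \end{equation}
So every sequence $\alpha\to0$ has a subsequence along which the law of $v(0)$ converges weakly on $H$ to a probability measure $m$ on $H_K$. We work along such a subsequence.

Let $\bar\omega$ be a point of $\mathcal E$ nearest to $v(0)$, chosen measurably, and let $\mathcal I=[0,b^2]$. Let $\mathcal G$ be the event that
  $$\sup_{t\leq b^2+1}\|v(t)\|\leq\|v(0)\|+1,\qquad \sup_{t\leq b^2+1}\|W(t)\|\leq b^2,\qquad \int_0^{b^2+1}|v|_\D^2\,\d t\leq\alpha b^3 .$$
By \eqref{enstrophy}, \eqref{apriori} and $\alpha b^2\to0$, the inequalities of Doob and Markov give $\P(\mathcal G)\to1$.

\begin{lemma}\label{lem-close}
On $\mathcal G\cap\{\|v(0)\|\leq\rho\}$ we have
  $$\|P_Kv(0)-\bar\omega\|+\|v-\bar\omega\|_{L^2(\mathcal I;H)}\leq C_\rho\,b^{-15}.$$
In particular, the law of $\bar\omega$ converges to $m$, and $m(\mathcal E)=1$.
\end{lemma}

\begin{proof}
On this event $\int_0^{b^2+1}\|Q_Kv\|^2\d t\leq\delta^2b^3$. Fix $t\in\mathcal I$ and let $y(s)=y(s;P_Kv(t))$. We project \eqref{eq} onto $H_K$. By \eqref{trilinear}, \eqref{rates} and Gronwall's lemma, $\|P_Kv(t+s)-y(s)\|\leq C\delta b^2$ for $0\leq s\leq1$. Next we project onto the modes with $K<|k|\leq2K$, on which $\D$ is bounded. Since $B(y,y)\in H_{2K}$,
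  $$\int_0^sQ_KB(y,y)\,\d s'=P_{2K}Q_K\big(v(t)-v(t+s)\big)+O(\delta b^2).$$
Hence $\Phi(P_Kv(t))\leq C(\delta^2b^4+\|Q_Kv(t)\|^2)$. Corollary \ref{cor-loj} and Jensen's inequality give
  $$\int_{\mathcal I}\dist(P_Kv,\mathcal E)\,\d t\leq Cb^2(\delta^2b^4)^{1/N}\leq Cb^{-16}.$$
The nonlinearity vanishes on $\mathcal E$, so $\|P_KB(v,v)\|\leq C\big(\dist(P_Kv,\mathcal E)+\|Q_Kv\|\big)$. Using the equation once more, we get $\sup_{\mathcal I}\|P_Kv-P_Kv(0)\|\leq Cb^{-16}$. Together these two bounds give $\dist(P_Kv(0),\mathcal E)\leq Cb^{-16}$, and the estimate follows.
\end{proof}

\begin{lemma}\label{lem-middle}
If $|g|<\kappa\leq k_*$, then $m(\mathcal S_\kappa\setminus\{0\})=0$.
\end{lemma}

\begin{proof}
Fix $\rho>1$ and let $\mathcal C=\{x\in\mathcal S_\kappa:1/\rho\leq\|x\|\leq\rho\}$. The interiors of these sets relative to $\mathcal E$ exhaust $\mathcal S_\kappa\setminus\{0\}$, so it suffices to show that $\P(\bar\omega\in\mathcal C)\to0$.

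Let $v'$ be the solution starting from $v(0)$ and driven by an independent noise $W'$, and let $\mathcal G'$ be the corresponding event. We work on
  $$\mathcal G\cap\mathcal G'\cap\{\bar\omega\in\mathcal C,\ \|v(0)\|\leq\rho+1\},$$
and must show that this event has vanishing probability. With $L$ associated to $\bar\omega$, the difference $\zeta=(v-v')/\sqrt\alpha$ satisfies $\zeta(0)=0$ and
  \begin{equation}\label{zeta}
  \d\zeta=(L\zeta+f)\,\d t+\d(W-W'),\qquad f=-B(v-\bar\omega,\zeta)-B(\zeta,v'-\bar\omega)-\alpha\gamma\zeta .
  \end{equation}
Put $\Theta=\|\zeta\|_{L^2(\mathcal I;H)}$. From the definition of $\mathcal G$, \eqref{rates}, \eqref{trilinear} and Lemma \ref{lem-close},
  \begin{equation}\label{zeta-bounds}
  \int_{\mathcal I}|\zeta|_\D^2\,\d t\leq4b^3,\qquad \int_{\mathcal I}\|Q_{K'}\zeta\|^2\d t\leq4b^4,\qquad \int_{\mathcal I}\|\Delta^{-1}f\|\,\d t\leq Cb^{-15}\Theta .
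  \end{equation}

We first show that the dissipation controls all of $\zeta$. Let $z(t)=\int_0^tP_{K'}\zeta\,\d s$. Integrating \eqref{zeta} and applying $P_{K''}$ gives $\dot z+JAz=G$, where
  $$G(t)=W(t)-W'(t)-P_{K''}Q_{K'}\zeta(t)-\int_0^tP_{K''}\big(JAQ_{K'}\zeta+\D\zeta-f\big)\,\d s .$$
By \eqref{zeta-bounds}, $\|G\|_{L^2(\mathcal I;H)}\leq C(b^4+b^{-14}\Theta)$. Corollary \ref{cor-obs}, applied to $Az$ on intervals of unit length, gives the same bound for $JAz$, and hence for $P_{K'}\zeta=\dot z$. Thus $\Theta\leq C(b^4+b^{-14}\Theta)$. For small $\alpha$ we conclude that
  \begin{equation}\label{poly}
  \Theta\leq Cb^4,\qquad \int_{\mathcal I}\|\Delta^{-1}f\|\,\d t\leq Cb^{-11}.
  \end{equation}

Now take $\lambda$ and $\phi$ from Proposition \ref{prop-unstable}. By \eqref{zeta},
  $${\rm e}^{-\lambda t}\<\zeta(t),\phi\>-\int_0^t{\rm e}^{-\lambda s}\<f,\phi\>\,\d s=\int_0^t{\rm e}^{-\lambda s}\<\d(W-W'),\phi\> .$$
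Let $\xi$ be the average of the right hand side over $b^2-1\leq t\leq b^2$. On our event, \eqref{poly} gives $|\xi|\leq C(b^4{\rm e}^{-cb}+b^{-11})\leq Cb^{-11}$. But conditionally on $v(0)$, the variable $\xi$ is a centered complex Gaussian with $\E|\xi|^2\geq cb^{-6}$. The event therefore has probability at most $Cb^{-8}$.
\end{proof}

The remaining eigenspaces have too much enstrophy per unit energy to be sustained by the noise. For $\kappa\leq K$, let $F=Z-\kappa^2E=\frac12\<A\omega,\omega\>$. Returning to the original process,
  \begin{equation}\label{F}
  \d F=\big(\alpha(\eta-\kappa^2\eps)-2\alpha\gamma F-\<\D\omega,A\omega\>\big)\d t+\sqrt\alpha\,\<A\omega,\d W\> .
  \end{equation}

\begin{lemma}\label{lem-high}
If $k_*<\kappa\leq K$, then $m(\mathcal S_\kappa)=0$.
\end{lemma}

\begin{proof}
For $a>0$ let $h(s)=a\arctan(s/a)$. By \eqref{rates}, $\<\D\omega,A\omega\>\geq-o(\alpha)\|\omega\|^2$. We apply It\^o's formula to $h(F)$ on $[0,T/\alpha]$ and take expectations. The fourth moment bound allows us to pass to the limit, which gives
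  $$-\frac{\pi a}T\leq\int\Big[h'(F)\big(\eta-\kappa^2\eps-2\gamma F\big)+\frac12h''(F)\sum_k\sigma_k^2(A\omega)_k^2\Big]\,\d m .$$
On $\mathcal E$ we have $\|A\omega\|^2\leq C|F|$. As $a\to0$, the functions $sh'(s)$ and $sh''(s)$ tend boundedly to $0$, and $h'$ tends boundedly to ${\bf 1}_{\{0\}}$. Hence $0\leq(\eta-\kappa^2\eps)\,m(F=0)$. The first factor is negative, and $F=0$ on $\mathcal S_\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By the three lemmas, every limit point $m$ is carried by $\R e_g$. Take $\kappa=|g|$ in \eqref{F}. Then $A\geq0$, and $F$ is comparable to $\|\omega-\omega_ge_g\|^2$. By uniform integrability,
  $$\alpha\int_0^{T/\alpha}\E F\,\d t=T\,\E F(v(0))\longrightarrow0 .$$
So the martingale $\mathcal M$ in \eqref{F} satisfies $\E\sup_{\alpha t\leq T}|\mathcal M(t)|\to0$. For $s\leq t$ we have
  $$F(t)\leq F(s)+\alpha\eta(t-s)+\mathcal M(t)-\mathcal M(s).$$
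Averaging over $t-a/\alpha\leq s\leq t$, with $0<a\leq t_0$, we get
  $$\sup_{t_0\leq\alpha t\leq T}F(t)\leq\frac\alpha a\int_0^{T/\alpha}F\,\d s+\eta a+2\sup_{\alpha t\leq T}|\mathcal M(t)| .$$
We take expectations, let $\alpha\to0$ and then $a\to0$.
\end{proof}

\section{Energy of the condensate}

In this part we determine the amplitude of the surviving mode. For $\gamma>0$, invariant measures exist by \eqref{enstrophy} and the Krylov--Bogoliubov argument. By the second relation in \eqref{enstrophy}, each of them satisfies $\E Z^2\leq C\eta^2/\gamma^2$. Theorem \ref{main} thus applies to stationary solutions, for which
  \begin{equation}\label{stat}
  \lim_{\alpha\to0}\E\|\omega-\omega_ge_g\|^2=0,\qquad \E|\omega|_\D^2\leq\alpha\eta .
  \end{equation}

\begin{proposition}\label{prop-energy}
In the setting of Theorem \ref{main}, suppose $\sigma_g=0$. If the fluid starts from rest, then for every $t>0$,
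  $$\limsup_{\alpha\to0}\E\Big|E(t/\alpha)-\eps\int_0^t{\rm e}^{-2\gamma s}\,\d s\Big|\leq\frac{k_*^2}{K^2}\,\eps t .$$
If $\gamma>0$ and the solution is stationary, then
  $$\limsup_{\alpha\to0}\E\Big|E-\frac\eps{2\gamma}\Big|\leq\frac{k_*^2}{K^2}\,\frac\eps{2\gamma}.$$
\end{proposition}

\begin{proof}
By It\^o's formula,
  $$E(t)={\rm e}^{-2\alpha\gamma t}E(0)+\int_0^t{\rm e}^{-2\alpha\gamma(t-s)}\Big[\big(\alpha\eps-\<\D\omega,\psi\>\big)\d s+\sqrt\alpha\,\<\psi,\d W\>\Big].$$
The stochastic integral does not involve $\omega_g$. By Theorem \ref{main} and the moment bounds, it tends to $0$ in mean square at time $t/\alpha$. Moreover,
  $$0\leq\<\D\omega,\psi\>\leq K^{-2}|\omega|_\D^2+o(\alpha)\|\omega\|^2 .$$
Starting from rest, \eqref{enstrophy} gives $\E\int_0^{t/\alpha}|\omega|_\D^2\,\d s\leq\eta t$, and the first claim follows. For the second we use \eqref{stat}, and let $t\to\infty$ after $\alpha\to0$.
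\end{proof}

Without friction, then, the energy of the large vortex grows linearly. With friction, every cluster point of the invariant measures is carried by the steady states $\R e_g$, and so is an invariant measure of the Euler equations. As $K\to\infty$ it concentrates on the two vortices $\pm|g|\sqrt{\eps/\gamma}\,e_g$.

\section{Fluxes and third order moments}

In this part we deduce Theorem \ref{cascade} from \eqref{stat}. We need the following form of the classical K\'arm\'an--Howarth--Monin relation (cf. \cite{Bernard,BCPW}). Let $\Psi(s)=8J_2(s)/s^2$, where $J_1,J_2$ denote Bessel functions.

\begin{lemma}\label{lem-khm}
For any invariant measure, $S_3(r)=\frac32r\sum_k\mathcal T_k\,\Psi(|k|r)$.
\end{lemma}

\begin{proof}
It suffices to prove the identity for one smooth divergence free field on the torus, since both sides are bounded cubic forms on $H^1$. Let $w=u(x+h)-u(x)$, and denote the average in $x$ by a bar. Expanding and using incompressibility,
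  $$\nabla_h\cdot\overline{|w|^2w}=-2\,\overline{\big(u(x+h)+u(x-h)\big)\cdot(u\cdot\nabla u)(x)},\qquad
  \sum_{i,j,l}\partial_{h_i}\partial_{h_j}\partial_{h_l}\overline{w_iw_jw_l}=0 .$$
Let $S_\perp(r)$ be the average of $\overline{(w\cdot n)(w\cdot n^\perp)^2}$ over $h=rn$. Averaging over the disc $|h|\leq r$ multiplies the mode $k$ by $2J_1(|k|r)/(|k|r)$. So the first identity gives
  $$S_3+S_\perp=4\sum_k\mathcal T_k\,J_1(|k|r)/|k| .$$
We test the second identity with a radial function $\varphi$, and put $f=(\varphi'/r)'$. We get
  $$\int_0^\infty\big[(2f+rf')S_3+3fS_\perp\big]r\,\d r=0\qquad\mbox{for all } f\in C_c^\infty(0,\infty),$$
that is, $S_\perp=rS_3'/3$. Therefore $(r^3S_3)'=3r^2(S_3+S_\perp)$, and we conclude by $(s^2J_2)'=s^2J_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cascade}]
Put $\eps_k=\sigma_k^2/(2|k|^2)$. For $|k|>K$ let $\theta_k=d_k\E\omega_k^2/(\alpha|k|^2)$, and let $\theta_k=0$ otherwise. By \eqref{stat}, $\theta:=\sum_k\theta_k\leq\eta/K^2$. The stationary balance for $\omega_k^2$ reads
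  $$\mathcal T_k=(d_k+\alpha\gamma)\frac{\E\omega_k^2}{|k|^2}-\alpha\eps_k,$$
and $\sum_k\mathcal T_k=0$. Together with \eqref{stat} and \eqref{rates}, this gives
  \begin{equation}\label{transfer}
  \frac{\mathcal T_k}\alpha=(\eps-\theta){\bf 1}_{\{k=g\}}-\eps_k+\theta_k+r_k,\qquad \sum_k|k|^2|r_k|\longrightarrow0 .
  \end{equation}
In the two ranges of $s$ we obtain, respectively,
  $$\Pi^E(s)/\alpha=-\eps+\theta+o(1),\qquad \Pi^Z(s)/\alpha=\eta-|g|^2(\eps-\theta)+o(1).$$
Since $k_f^2\eps\leq\eta\leq9k_f^2\eps$, and so $0\leq\theta\leq\eps$, this proves \eqref{fluxE} and \eqref{fluxZ}.

Next we insert \eqref{transfer} into Lemma \ref{lem-khm}. We have
  $$|\Psi(s)|\leq C\min(1,s^{-2}),\qquad |\Psi(s)-1|\leq Cs^2,\qquad |\Psi(s)-1+s^2/12|\leq Cs^4 .$$
In the sum $\alpha^{-1}\sum_k\mathcal T_k\Psi(|k|r)$, the mode $g$ contributes $\eps+O(\eps|g|^2r^2+\theta)$. The forced modes contribute $O(\eps k_f^{-2}r^{-2})$, and the $\theta_k$ contribute $O(\theta)$. This is \eqref{law32}.

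For \eqref{law18} we use $\sum_k\mathcal T_k=0$ to replace $\Psi$ by $\Psi-1$. Now the forced modes contribute $\eta r^2/12+O(\eta k_f^2r^4)$, the mode $g$ contributes $O(\eps|g|^2r^2)$, and the $\theta_k$ contribute $O(\eta/K^2)$. Dividing by $\eta r^2/12$ finishes the proof.
\end{proof}

\section{Condensates and other regimes}

The state selected in Theorem \ref{main} has the least enstrophy for its energy, as in the principle of Bretherton and Haidvogel \cite{BH}. In equilibrium theories it is obtained by postulating an ensemble. Here it is produced by the dynamics, from any initial condition. Some hypothesis on the noise is needed for this. If all forced modes have the same wave number $\kappa$, then $\mathcal S_\kappa$ is invariant under \eqref{eq}, and a fluid starting from rest has no transfer at all. We do not claim that \eqref{band} is the weakest possible condition.

Three questions are left open. The first concerns ordinary viscosity, or a hyperviscosity of fixed order. We use that the damping is much weaker than $\alpha$ below $K$ and much stronger above $K$, and our constants are not uniform in $K$.

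The second concerns the torus without symmetry. There every shear flow with finitely many modes is a steady state, so Proposition \ref{prop-finite} fails. One would have to show that the stable shear flows keep their energy at large scales.

The third is the $k^{-5/3}$ spectrum sought in \cite{FL}. Theorem \ref{cascade} gives a constant inverse flux and the third order law that goes with it. It does not say that the transfer is local in wave number, and in our limit the wave numbers between $|g|$ and $k_f$ carry no energy. Heuristically, the Kolmogorov spectrum belongs to the regime where the friction is strong enough to stop the cascade before it reaches the size of the box. The present method does not reach that regime.

\end{document}
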